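\documentclass[aps,pre,onecolumn,10pt]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\position}{\boldsymbol{x}}
\newcommand{\block}{\mathcal{I}}

\begin{document}

\title{Searching and sampling chaotic saddles at a cost almost linear in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present two methods to compute trajectories with escape time $\tau>T$ in systems of $N$ coupled chaotic maps, and we prove bounds on their cost. The reference is the anisotropic method (Sala, Leit\~ao, and Altmann, Chaos {\bf 26}, 123124, 2016), whose number of trials per unit of escape time was found to be independent of $T$ but exponential in $N$. Our first method solves for the whole trajectory at once. In the H\'enon chain on which the anisotropic method was tested, at the same parameters and for every $N\geq2$, it needs at most $39T+27$ sweeps, each comparable to one trial. Our second method samples uniformly among all initial conditions with $\tau>T$. For lattices of horseshoe maps that are strongly expanding or weakly coupled, it reaches a total-variation error $\epsilon$ in $NT$ operations times a power of $\ln(NT/\epsilon)$. It also yields the exponentially small survival probability, with a prescribed relative error, in polynomial time. For general networks of horseshoe maps we show that sampling is NP-hard.
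\end{abstract}

\maketitle

{\bf\noindent
A trajectory of an extended open system survives only if none of its parts escapes. Long-lived trajectories are therefore exponentially rare both in their duration and in the size of the system. Methods that perturb the initial condition have overcome the first difficulty. Here we overcome the second for coupled maps by modifying trajectories locally in space and time, and we identify conditions under which the resulting trajectories have the correct statistics.
}

\section{Introduction}

Let $F$ be a map of $\mathbb{R}^d$ and $\Gamma$ a bounded region. The escape time $\tau(\position)$ is the first $n$ for which $F^n(\position)\notin\Gamma$. In a transiently chaotic system the survivors $S_T=\{\position\in\Gamma:\tau(\position)>T\}$ accumulate, as $T$ grows, on the stable manifold of a chaotic saddle. The middle portions of their trajectories approximate the saddle itself~\cite{LaiTel}.

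Two computational problems arise:
(i) to \emph{search}, that is, to find points of $S_T$;
(ii) to \emph{sample}, that is, to draw points uniformly from $S_T$.
The second is needed for averages, because this ensemble defines the natural measure of the saddle~\cite{LaiTel,Leitao2017}. Both are difficult because the volume fraction of $S_T$ decays as $P(\tau>T)\sim e^{-\kappa T}$, with an escape rate $\kappa$ that in extended systems grows with the size~\cite{Bardet}.

The general-purpose methods perturb the initial condition. Stagger-and-Step~\cite{Sweet} uses isotropic perturbations of random scale. The anisotropic method of Sala, Leit\~ao, and Altmann~\cite{Sala} adapts them to all unstable directions and is, to our knowledge, the most efficient search method of this kind in high dimensions. Metropolis--Hastings algorithms with tailored proposals address problem (ii) at a cost polynomial in $T$~\cite{Leitao2013,Leitao2017}. These efficiencies were established by simulation and scaling arguments, and none of these works obtains a cost polynomial in the dimension.

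A second line of work labels trajectories by symbols. Recovering an orbit from its symbols is a classical technique~\cite{Aubry,Biham}. It was formulated as a contraction for the H\'enon map by Sterling and Meiss~\cite{Sterling}, and symbolic methods have been applied to coupled H\'enon maps~\cite{Politi,Fujioka}. The natural measure of a weakly coupled lattice is known to be a Gibbs state of the space-time symbols~\cite{Bunimovich,Pesin}. Closest to our sampler, Kawasaki and Sasa~\cite{Kawasaki} ran a Metropolis algorithm on the symbols of periodic orbits of a piecewise-linear lattice. We build on these ideas. What we add are guarantees, uniform in the size and duration, for the search in the benchmark of Ref.~\cite{Sala} and for the sampling of survivors of nonlinear lattices. We know of no earlier guarantee of either kind.

We first define the systems (in Sec.~\ref{sec.maps}) and recall the anisotropic method (in Sec.~\ref{sec.aniso}). We then show (in Sec.~\ref{sec.sweep}) that a sweep method solves the search problem in the benchmark with a number of sweeps independent of the dimension. To obtain the correct statistics we introduce a block method (in Sec.~\ref{sec.block}) and prove that its cost is almost linear in size and duration (in Sec.~\ref{sec.eff}). We show (in Sec.~\ref{sec.hard}) that the hypotheses of this result cannot simply be dropped, and we close with its scope and limitations (in Sec.~\ref{sec.concl}). All results are analytical.

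\section{Coupled maps}\label{sec.maps}

The benchmark of Ref.~\cite{Sala} is the ring of $N$ H\'enon maps
\begin{equation}\label{eq.henon}
x_{i,n+1}=A_i-x_{i,n}^2+Bx_{i,n-1}+k(x_{i,n}-x_{i+1,n}),
\end{equation}
with $B=0.3$, $k=0.4$, $A_i$ increasing linearly from $3$ to $5$, and $\Gamma=[-4,4]^{2N}$. The state at time $n$ is $(x_n,x_{n-1})\in\mathbb{R}^{2N}$. It is a member of the family
\begin{equation}\label{eq.network}
x_{i,n+1}=f_i(x_{i,n})+Bx_{i,n-1}+\sum_{i'}K_{ii'}x_{i',n},\qquad \Gamma=[-\Lambda,\Lambda]^{2N},
\end{equation}
where $K_{ii}=0$ and the absolute row and column sums of $K$ are at most $k$. We put $\ell=1+|B|+k$.

We regard a trajectory as a field on the set $V$ of \emph{nodes} $j=(i,n)$, $-1\le n\le T$. The rows $n=-1$ and $n=T$ are the \emph{end rows}, and the other $NT$ nodes are \emph{inner}. With $u=x/\Lambda$ and $\tilde f_i(u)=f_i(\Lambda u)/(\ell\Lambda)$, Eq.~(\ref{eq.network}) reads, at inner nodes,
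\begin{equation}\label{eq.z}
\tilde f_i(u_j)=z_j,\qquad z_j=(Pu)_j\equiv\frac1\ell\Big(u_{i,n+1}-Bu_{i,n-1}-\sum_{i'}K_{ii'}u_{i',n}\Big).
\end{equation}
We set the rows of $P$ at end nodes to zero. The matrix $P$ has zero diagonal, and its absolute row and column sums are at most $1$.

For sampling we assume that each site is a horseshoe in the following sense.
\begin{itemize}
\item[(H)] The set $\{u\in[-1,1]:|\tilde f_i(u)|\le1\}$ consists of $q$ disjoint intervals. Each is mapped onto $[-1,1]$, with a $C^3$ inverse $\phi_{i,s}$, $s=1,\dots,q$. Writing $g_{i,s}=\ln|\phi'_{i,s}|$,
\[
0<\theta_0\le|\phi'_{i,s}|\le\theta<1,\quad |g'_{i,s}|\le\gamma,\quad|g''_{i,s}|\le2\gamma^2,\quad|g'_{i,s}-g'_{i,s'}|\le2\gamma_0 .
\]
\end{itemize}
One may always take $\gamma_0=\gamma$. The maps may differ from site to site.

For Eq.~(\ref{eq.henon}) with general parameters and $k\geq0$, the branches are $\Lambda\phi_{i,\pm}(z)=k/2\pm\sqrt{A_i+k^2/4-\ell\Lambda z}$. Hence (H) holds if $\max_iA_i\le\Lambda^2-(\ell+k)\Lambda$ and $r^2\equiv\min_iA_i+k^2/4-\ell\Lambda>\ell^2/4$, with
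\begin{equation}\label{eq.constants}
\theta=\frac{\ell}{2r},\qquad\gamma=\frac{\ell\Lambda}{2r^2},\qquad\gamma_0=0 .
\end{equation}
For one uncoupled map and the smallest allowed $\Lambda$, this is the horseshoe condition of Devaney and Nitecki~\cite{Devaney}. The benchmark parameters do not satisfy (H), and we treat them separately in Sec.~\ref{sec.sweep}.

\section{Anisotropic method}\label{sec.aniso}

Given a point with escape time $\tau$, the method of Ref.~\cite{Sala} computes the singular value decomposition of the Jacobian of $F^\tau$. It then draws a perturbation whose image at time $\tau$ is isotropic in the unstable directions, and looks for an increase of the escape time. Its cost $C(T)$ is the mean number of trials needed to reach escape time $T$, divided by $T$. Simulations of Eq.~(\ref{eq.henon}) with $N\le12$ showed that $C$ is independent of $T$ and grows exponentially with $N$.

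A heuristic argument explains this growth. A trial perturbs all unstable directions together and fails if a single site escapes. If the trial is roughly uniform among nearby survivors, it succeeds with probability of order $e^{-\kappa}$, and $\kappa$ is proportional to $N$. This suggests imposing survival as a boundary condition at time $T$, so that it need not be found by chance.

\section{Sweep method}\label{sec.sweep}

In the variable $v=x-0.2$ the benchmark becomes
\begin{equation}\label{eq.rho}
v_{i,n}^2=\rho_{i,n}(v)\equiv A_i-0.18-v_{i,n+1}+0.3\,v_{i,n-1}-0.4\,v_{i+1,n}.
\end{equation}
The method is a truncated version of the inverse iteration of Ref.~\cite{Sterling}:
\begin{itemize}
\item[1.] choose the end rows and a sign $s_{i,n}$ for each inner node, and set $v=0$ at the inner nodes;
\item[2.] replace all inner values simultaneously by $s_{i,n}\sqrt{\max\{\rho_{i,n}(v),0.81\}}$ (a \emph{sweep});
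\item[3.] repeat step 2 a total of $t$ times and return $\position=(v_0+0.2,\,v_{-1}+0.2)$.
\end{itemize}
A sweep takes $O(NT)$ operations, as does the evaluation of one escape time of order $T$. We therefore count it as one trial.

The difficulty is that a given sign pattern need not correspond to a trajectory. We use the following \emph{safe patterns}. Call $\lfloor N/2\rfloor$ pairwise non-adjacent sites active and the others passive. Passive sites have $s=-1$ at all times and end values $v=-2$. Active sites have $s=+1$ at even times, an arbitrary sign at odd times, and end values $v=1.5$.

\begin{theorem}\label{thm.search}
Consider Eq.~(\ref{eq.henon}) with $B=0.3$, $k=0.4$, $\Gamma=[-4,4]^{2N}$, any $N\ge2$, and any $A_i\in[3,5]$.
\begin{itemize}
\item[(i)] For all signs and end rows the sweeps converge, and each reduces the error by a factor $17/18$. Every trajectory with $|x_{i,n}-0.2|\ge0.9$ at all inner nodes is the limit for its own signs and end rows.
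\item[(ii)] For each of the $2^{\lfloor N/2\rfloor\lfloor T/2\rfloor}$ safe patterns the limit is a trajectory in $\Gamma$. After $t=39T+27$ sweeps the returned point has $\tau(\position)>T$.
\item[(iii)] The trajectories of the bi-infinite safe patterns lie in a uniformly hyperbolic set with $N$ unstable and $N$ stable directions.
\end{itemize}
\end{theorem}

\begin{proof}
We use the maximum norm.

(i) The function $\sqrt{\max\{\rho,0.81\}}$ has Lipschitz constant $1/1.8$, and the coefficients of $v$ in Eq.~(\ref{eq.rho}) have absolute sum $1.7$. A sweep is thus a contraction with factor $17/18$. A trajectory with $|v|\ge0.9$ is a fixed point, and the fixed point is unique.

(ii) At site $i$ put $a=A_i-3\in[0,2]$. Consider the fields with the prescribed signs and end rows whose magnitudes lie in the second column:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
node & range of $|v|$ & resulting range of $\rho$\\
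\hline
passive & $[1.5,\;2.5+a/4]$ & $[2.33+0.925a,\;6.11+1.25a]$\\
active, $n$ even & $[0.9,\;2.6+a/4]$ & $[0.82+0.675a,\;6.62+1.325a]$\\
active, $n$ odd & $[1,\;2+a/4]$ & $[1.09+0.75a,\;3.9+1.075a]$\\
\hline
\end{tabular}
\end{center}
The third column follows by inserting these ranges in Eq.~(\ref{eq.rho}). For a passive site we use $|v_{i+1,n}|\le3.1$. For an active site the neighbor is passive, so $-0.4\,v_{i+1,n}\in[0.6,1.2]$.

The lower bounds on $\rho$ exceed $1.5^2$, $0.9^2$, and $1$, respectively. The squared upper bounds on $|v|$ exceed the upper bounds on $\rho$ by
\[
0.14+\tfrac{a^2}{16},\qquad 0.14-0.025a+\tfrac{a^2}{16},\qquad 0.1-0.075a+\tfrac{a^2}{16},
\]
which are all positive. This closed set of fields is therefore mapped into itself, and the truncation is inactive on it. It contains the fixed point, which consequently solves Eq.~(\ref{eq.rho}) and has $|x|\le3.3$.

After $t$ sweeps the error is at most $3.1\,(17/18)^t$. On the convex set $\Gamma$ the map $F$ has Lipschitz constant $8.4+0.3+0.4=9.1$. By induction on time, the trajectory of the returned point stays in $\Gamma$ up to time $T$ provided $3.1\,(17/18)^t\,9.1^T\le0.7$. This holds for $t=39T+27$, since $\ln9.1/\ln(18/17)<39$ and $\ln(31/7)/\ln(18/17)<27$.

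(iii) The same contraction acts on bounded bi-infinite fields and gives trajectories with $0.9\le|v|\le3.1$. Along them tangent vectors obey $w_{i,n+1}=-2v_{i,n}w_{i,n}+0.3w_{i,n-1}-0.4w_{i+1,n}$, so that
\[
\|w_{n+1}\|+0.3\|w_{n-1}\|\ge1.4\|w_n\| .
\]
Thus $\|w_{n-1}\|\le\|w_n\|$ implies $\|w_{n+1}\|\ge1.1\|w_n\|$, and $\|w_{n+1}\|\le\|w_n\|$ implies $\|w_{n-1}\|\ge\frac43\|w_n\|$. These cones are strictly invariant and expanded, one forward and the other backward in time. Each contains an $N$-dimensional subspace, and the cone criterion gives (iii).
\end{proof}

In the units of Sec.~\ref{sec.aniso}, the theorem gives
\begin{equation}\label{eq.C}
C(T)\le39+27/T\qquad\text{for every }N\ge2 .
\end{equation}
The $O(T)$ sweeps serve only to supply the $O(T)$ digits that an initial condition needs in order to survive forward iteration. If one wants the trajectory itself to accuracy $\eta$, then $O(\ln(1/\eta))$ sweeps suffice for any $T$ and $N$.

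\section{Block method}\label{sec.block}

The sweep method does not say how often each pattern should be chosen. We now determine the correct frequencies for networks that satisfy (H).

A \emph{state} $s$ assigns a symbol $s_j\in\{1,\dots,q\}$ to each inner node and a value $s_j\in[-1,1]$ to each end node. Let $\nu$ be the uniform product probability measure on states. For an inner node $j=(i,n)$ write $\phi_j=\phi_{i,s_j}$ and $g_j=g_{i,s_j}$. For an end node put $\phi_j\equiv s_j$ and $g_j\equiv0$. The sweep $u_j\mapsto\phi_j((Pu)_j)$ contracts $[-1,1]^V$ by the factor $\theta$ and has a unique fixed point $u(s)$. With $z=Pu(s)$ and $D=\operatorname{diag}(\phi_j'(z_j))$, define
\begin{equation}\label{eq.W}
W(s)=\sum_{j}g_j(z_j)-\ln\det(I-DP).
\end{equation}
The determinant is positive because $\|DP\|_\infty\le\theta<1$.

\begin{lemma}\label{lem.weight}
Under (H), the states are in one-to-one correspondence with the points of $S_T$. The uniform distribution on $S_T$ corresponds to $d\pi\propto e^Wd\nu$, and
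\begin{equation}\label{eq.P}
P(\tau>T)=(q/\ell)^{NT}\int e^W d\nu .
\end{equation}
\end{lemma}

\begin{proof}
A survivor has $|u_j|\le1$, hence $|z_j|\le1$, at all nodes. By Eq.~(\ref{eq.z}) each inner $u_j$ lies on exactly one branch, so $u$ is the fixed point of exactly one state. Conversely, each fixed point is a surviving trajectory.

The Jacobian follows from a form of Hill's formula~\cite{MacKay}. Fix $u_{-1}$ and the symbols, and let $\mathcal{E}_j=\tilde f_i(u_j)-(Pu)_j$ at inner nodes. The map $(u_0,\dots,u_T)\mapsto(u_0,\mathcal{E})$ is triangular in time, with absolute Jacobian $\ell^{-NT}$. The map $(u_0,\dots,u_T)\mapsto(u_T,\mathcal{E})$ has absolute Jacobian $|\det(D^{-1}-P)_{\rm inner}|=e^{-W}$. Composing one with the inverse of the other at $\mathcal{E}=0$ gives $|\det\partial u_0/\partial u_T|=\ell^{-NT}e^W$. Integrating over $u_{-1}$ and $u_T$ and summing over the $q^{NT}$ symbol arrays proves both claims.
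\end{proof}

To sample $\pi$ we update \emph{blocks}. A block is the intersection with $V$ of $b$ consecutive times at one site. There are $M=N(T+b+1)$ of them, counted by their starting time, and each node belongs to $b$. Distances on $V$ are measured in the graph that joins $j$ and $l$ whenever $P_{jl}$ or $P_{lj}$ is nonzero. Starting from any state:
\begin{itemize}
\item[1.] choose a block $\block$ uniformly at random;
\item[2.] draw new values on $\block$ from $\nu$, and compute the change $\Delta W$ of Eq.~(\ref{eq.W}) using only the nodes at distance less than $R$ from $\block$, with $u=0$ elsewhere;
\item[3.] accept with probability $\exp(\Delta W-bW_0-1)$, and otherwise repeat step 2 with the same block;
\item[4.] go to 1 until $t$ blocks have been updated, then compute $u(s)$ by sweeps.
\end{itemize}
The parameters $b$, $R$, $t$, and $W_0$ are fixed in the next section. Every state visited represents a survivor, so no work is spent on trajectories that escape.

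\section{Efficiency}\label{sec.eff}

We count operations on real numbers, including evaluations of the branches and draws of uniform random numbers. For $1\le p<1/\theta$ define
\begin{gather}
\chi=\frac{p}{1-\theta p},\qquad\zeta=\gamma\chi,\qquad X=\theta\chi(2\zeta+\zeta^2),\nonumber\\
\alpha(p)=X+2\zeta^2+2\gamma_0\chi+\theta^2\chi\,(2\zeta+3\zeta^2+X)+\theta^2\chi^2(1+\zeta)^2 .\label{eq.alpha}
\end{gather}

\begin{theorem}\label{thm.sample}
Assume (H) and one of the following:
\begin{itemize}
\item[(a)] strong expansion, $\alpha(1)<1$;
\item[(b)] weak coupling, $k\le k_0$, where $k_0=k_0(\theta,\gamma)>0$ is given in the proof for every $\theta<1$ and every $\gamma$.
\end{itemize}
For all $N,T\ge1$ and $0<\epsilon<1/2$, the block method with $t=O(NT\ln(NT/\epsilon))$ returns a state whose survivor is within total-variation distance $\epsilon$ of the uniform distribution on $S_T$. For finite-range coupling on a $d_s$-dimensional lattice, the expected number of operations is
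\begin{equation}\label{eq.cost}
O\!\left(NT\,\ln^{3d_s+4}(NT/\epsilon)\right),
\end{equation}
plus $O(NT\ln(1/\eta))$ to write the trajectory to accuracy $\eta$. For arbitrary $K$ the cost is polynomial in $N$, $T$, $\ln(1/\epsilon)$, and $\ln(1/\eta)$.

Moreover, $\ln P(\tau>T)$ can be computed to within $\epsilon$, with probability at least $0.9$, in expected time polynomial in $N$, $T$, and $1/\epsilon$. The implied constants depend only on the constants in (H) and on the dimension and range of the lattice.
\end{theorem}

Both cases contain H\'enon chains with $B=0.3$ and arbitrary $N$, as Eq.~(\ref{eq.constants}) shows. At the benchmark coupling $k=0.4$, equal $A_i=A\ge27$ with the smallest allowed $\Lambda$ give $\theta\le0.211$ and $\gamma\le0.333$. Arbitrary $A_i\in[36,60]$ with $\Lambda=9$ give $\theta\le0.187$ and $\gamma\le0.369$. In both examples $\alpha(1)<0.87$, so (a) holds. Arbitrary $A_i\in[4.5,5]$ with $\Lambda=3$ satisfy (H) with $\theta=0.89$ and $\gamma=3.6$ whenever $k\le1/60$, so (b) holds for small $k$.

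The obstacle to the proof is that $W$ couples all nodes, through both the fixed point and the determinant. We first bound these couplings. We then apply the contraction strategy of Dobrushin and Shlosman~\cite{Dobrushin,DS,Aizenman}.

For a function $G$ of the state, let $\osc_jG$ be its largest change when only $s_j$ is changed, and put $\|G\|=\max_j\osc_jG$. For $j\ne l$ let
\[
c_{jl}=c_{lj}=\tfrac14\sup\big|W(s)-W(s^j)-W(s^l)+W(s^{jl})\big|,
\]
where superscripts denote arbitrary changes at the indicated nodes. A \emph{weight} is a symmetric array $\omega_{jl}\ge1$ with $\omega_{jj}=1$ and $\omega_{jl}\le\omega_{jm}\omega_{ml}$.

\begin{lemma}\label{lem.influence}
Suppose the row and column sums of $(\omega_{jl}|P_{jl}|)$ are at most $p$, with $1\le p<1/\theta$. Then, for every $j$,
\begin{equation}\label{eq.influence}
\sum_{l\ne j}\omega_{jl}\,c_{jl}\le\alpha(p).
\end{equation}
The bound remains true, with $\gamma_0=\gamma$, if each node has an additional ``off'' value for which $\phi_j\equiv g_j\equiv0$. Without off values,
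\[
\|W\|\le W_0\equiv\ln(\theta/\theta_0)+2\zeta+2\theta^2\chi(1+\zeta),
\]
evaluated at $p=1$.
\end{lemma}

\begin{proof}
Interpolate the pair $(\phi_j,g_j)$ linearly between two values of $s_j$, with a parameter $\sigma_j\in[-1,1]$, and do the same at $l$. The sweep remains a contraction, and Eq.~(\ref{eq.W}) defines a $C^2$ function of $(\sigma_j,\sigma_l)$. Writing $\partial_j=\partial/\partial\sigma_j$, we have $c_{jl}\le\sup|\partial_j\partial_lW|$.

Let a dot denote the explicit derivative in $\sigma$. For each branch $\phi''=\phi'g'$ and $\phi'''=\phi'(g'^2+g'')$. The interpolated functions therefore obey
\[
|\dot\phi|\le1,\quad|\phi'|,|\dot\phi'|\le\theta,\quad|\phi''|,|\dot\phi''|\le\theta\gamma,\quad|\phi'''|\le3\theta\gamma^2,\quad|g'|\le\gamma,\quad|\dot g'|\le\gamma_0,\quad|g''|\le2\gamma^2 .
\]
Only these bounds are used for Eq.~(\ref{eq.influence}). With $\gamma_0=\gamma$ they also hold for off values.

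Put $Q=P(I-DP)^{-1}=(I-PD)^{-1}P$. Entrywise,
\[
|Q|\le H\equiv\sum_{n\ge0}\theta^n|P|^{n+1}.
\]
Weighted row and column sums are submultiplicative, so those of $H$ are at most $\chi$. Since $P$ has zero diagonal, $H_{mm}\le\theta\chi$.

Differentiating $z=P\phi(z)$ gives $\partial_jz_m=Q_{mj}\dot\phi_j$ and, for $l\neq j$,
\[
\partial_j\partial_lz_m=Q_{mj}\dot\phi'_j\,\partial_lz_j+Q_{ml}\dot\phi'_l\,\partial_jz_l+\sum_{m'}Q_{mm'}\phi''_{m'}\,\partial_jz_{m'}\,\partial_lz_{m'} .
\]
Together with $D_m=\phi_m'(z_m)$, this yields
\begin{align*}
|\partial_jz_m|&\le H_{mj},\\
|\partial_j\partial_lz_m|&\le Z_{mjl}\equiv\theta\Big(H_{mj}H_{jl}+H_{ml}H_{lj}+\gamma\sum_{m'}H_{mm'}H_{m'j}H_{m'l}\Big),\\
|\partial_jD_m|&\le Y_{mj}\equiv\theta(\delta_{mj}+\gamma H_{mj}),\\
|\partial_j\partial_lD_m|&\le Y_{mjl}\equiv\theta\gamma\big(\delta_{mj}H_{jl}+\delta_{ml}H_{lj}+3\gamma H_{mj}H_{ml}+Z_{mjl}\big).
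\end{align*}
The weighted row and column sums of $Y_{mj}$ are at most $\theta(1+\zeta)$. Using $\omega_{jl}\le\omega_{jm}\omega_{ml}$, we also find
\[
\sum_{m,l}\omega_{jl}H_{mj}H_{ml}\le\chi^2,\qquad\gamma\sum_{m,l}\omega_{jl}Z_{mjl}\le X,\qquad\sum_{m,l}\omega_{jl}Y_{mjl}\le\theta(2\zeta+3\zeta^2+X).
\]

Now
\begin{equation}\label{eq.dW}
\partial_jW=\dot g_j+\sum_mg'_m\,\partial_jz_m+\sum_mQ_{mm}\,\partial_jD_m ,
\end{equation}
and $\partial_lQ=Q(\partial_lD)Q$. Differentiating Eq.~(\ref{eq.dW}) once more,
\[
|\partial_j\partial_lW|\le\gamma\sum_mZ_{mjl}+2\gamma^2\sum_mH_{mj}H_{ml}+\gamma_0(H_{jl}+H_{lj})+\theta\chi\sum_mY_{mjl}+\sum_{m,m'}Y_{mj}H_{mm'}H_{m'm}Y_{m'l}.
\]
The right side does not depend on the state. Multiply by $\omega_{jl}$ and sum over $l$. The first four terms give the first four terms of Eq.~(\ref{eq.alpha}). The last gives the fifth, by $\omega_{jl}\le\omega_{jm}\omega_{mm'}\omega_{m'l}$ and $\sum_{m'}\omega_{mm'}H_{mm'}H_{m'm}\le\chi^2$.

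Finally, Eq.~(\ref{eq.dW}) and $|\dot g_j|\le\frac12\ln(\theta/\theta_0)$ give $|\partial_jW|\le W_0/2$.
\end{proof}

In case (b) the interactions along the time axis need not be small. We control them using the one-dimensionality of a block. The coupling below is that of Bressaud, Fern\'andez, and Galves~\cite{BFG}, and its combination with martingale differences follows Ref.~\cite{CCKR}.

\begin{lemma}\label{lem.cov}
Consider a probability measure proportional to $e^Ud\nu$ on the nodes $1,2,\dots$ of a block. Suppose the mixed differences of $U$ are at most $4c_{jl}$, with $\sum_{l\neq j}e^{\mu|j-l|}c_{jl}\le\alpha$ for some $\mu>0$. Then, for bounded $G$ and $h$,
\begin{equation}\label{eq.cov}
|\Cov(G,h)|\le C_*\|G\|\sum_j\osc_jh,\qquad C_*=\tfrac14\Sigma^2,\quad\Sigma=\exp\frac{4\alpha e^{-\mu}}{(1-e^{-\mu})^2}.
\end{equation}
For a block of one node, Eq.~(\ref{eq.cov}) holds with $C_*=1/4$ for any $U$.
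\end{lemma}

\begin{proof}
The covariance of two bounded variables is at most a quarter of the product of their ranges. This settles the case of one node.

In general, take two pasts $(s_1,\dots,s_m)$ that agree in their last $L$ entries. The difference between the two values of $U$, as a function of the remaining nodes, has range at most
\[
4\sum_{j\le m-L}\sum_{l>m}c_{jl}\le\epsilon_L\equiv\frac{4\alpha e^{-\mu(L+1)}}{1-e^{-\mu}} .
\]
The two conditional laws of $s_{m+1}$ thus have density ratio at least $e^{-\epsilon_L}$. They can be coupled so as to agree with at least this probability.

Start from two pasts that differ only at $m$ and couple the later nodes one by one. Since $e^{-\epsilon_L}$ increases with $L$, the length of the current run of agreements dominates a Markov chain started at $0$. This chain moves from $L$ to $L+1$ with probability $e^{-\epsilon_L}$ and returns to $0$ otherwise. Let $\psi_n$ be its probability of being at $0$ after $n$ steps. Then node $m+n$ disagrees with probability at most $\psi_n$. The chain never returns to $0$ with probability $\prod_Le^{-\epsilon_L}=1/\Sigma$, so $\sum_{n\ge0}\psi_n=\Sigma$.

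It follows that $G_m=\mathbb{E}[G|s_1,\dots,s_m]$ has range at most $\sum_n\psi_n\osc_{m+n}G$ as a function of $s_m$, and likewise for $h_m$. By orthogonality of martingale differences,
\[
|\Cov(G,h)|=\Big|\sum_m\mathbb{E}\Cov(G_m,h_m|s_1,\dots,s_{m-1})\Big|\le\tfrac14\Sigma\|G\|\sum_{m,n}\psi_n\osc_{m+n}h ,
\]
which gives Eq.~(\ref{eq.cov}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sample}]
Put $\mu=-\frac13\ln\theta$.

\emph{Choice of blocks.} Let $n_{jl}$ be the number of blocks that contain $j$ but not $l$. We claim that $b$ can be chosen so that, for all $l$,
\begin{equation}\label{eq.key}
4C_*\sum_{j\ne l}n_{jl}c_{jl}\le(1-\Delta)\,b ,
\end{equation}
with a constant $\Delta>0$. In case (a) take $b=1$ and $C_*=1/4$. Lemma~\ref{lem.influence} with $\omega\equiv1$ gives $\Delta=1-\alpha(1)$.

In case (b) let $\alpha=\alpha(e^{2\mu})$, computed with $\gamma_0=\gamma$. This is finite because $\theta e^{2\mu}=\theta^{1/3}<1$. Take $C_*$ from Eq.~(\ref{eq.cov}) and set
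\[
b=\big\lceil\max(1,8C_*\alpha)/\mu\big\rceil,\qquad k_0=\frac{e^{2\mu}-e^{\mu}}{\mu b}.
\]
For nodes at times $n$ and $n'$, use the weight $\omega_{jl}=e^{\mu|n-n'|}$ if they are at the same site, and $\omega_{jl}=\mu b\,e^{\mu|n-n'|}$ otherwise. The weighted sums of $|P|$ are at most $e^\mu+k\mu b\le e^{2\mu}$. Lemma~\ref{lem.influence} therefore applies with this $\alpha$, and it supplies the hypothesis of Lemma~\ref{lem.cov}.

We have $n_{jl}\le|n-n'|$ at the same site and $n_{jl}\le b$ at different sites. In both cases $n_{jl}\le\omega_{jl}/\mu$. The left side of Eq.~(\ref{eq.key}) is then at most $4C_*\alpha/\mu\le b/2$, so $\Delta=1/2$.

\emph{Convergence with exact updates.} Let $E_\block$ be the conditional expectation under $\pi$ given the state outside $\block$. The operator $\mathcal{T}=M^{-1}\sum_\block E_\block$ describes one exact update and preserves $\pi$. If $l\in\block$, then $\osc_lE_\block G=0$.

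If $l\notin\block$, take states $s$ and $s'$ that differ only at $l$. Changing the argument of $G$ contributes at most $\osc_lG$ to the difference of $E_\block G$. To account for the change of measure, let $h=W(\cdot,s)-W(\cdot,s')$, regarded as a function on $\block$, and let $U_\beta=W(\cdot,s')+\beta h$ for $0\le\beta\le1$. The derivative in $\beta$ of the mean of $G$ is $\Cov_\beta(G,h)$, and $\osc_jh\le4c_{jl}$. Lemma~\ref{lem.cov} gives
\[
\osc_lE_\block G\le\|G\|\Big(1+4C_*\sum_{j\in\block}c_{jl}\Big).
\]
Averaging over blocks and using Eq.~(\ref{eq.key}), we obtain $\|\mathcal{T}G\|\le(1-\Delta b/M)\|G\|$.

For the indicator $G$ of any event, $\mathcal{T}^tG$ therefore has range at most $|V|e^{-t\Delta b/M}$, and its $\pi$-mean is the probability of the event. The total-variation distance from $\pi$ is thus at most $\epsilon/2$ after
\[
t=\Big\lceil\frac{M}{\Delta b}\ln\frac{2|V|}{\epsilon}\Big\rceil
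\]
updates, from any initial state.

\emph{Local evaluation.} Step 2 evaluates $W$ with all nodes at distance at least $R$ from $\block$ switched off. Apply Lemma~\ref{lem.influence} with off values, $\omega_{jl}=\exp[\mu\min(\operatorname{dist}(j,l),R)]$, and $p=e^\mu$. Switching off the distant nodes one at a time changes $\Delta W$ by at most $4b\,\alpha(e^\mu)e^{-\mu R}$ in total.

The fixed point on the remaining nodes is found by sweeps. As a function of $z$, Eq.~(\ref{eq.W}) has partial derivatives bounded by $\gamma+\theta^2\gamma/(1-\theta)$. Hence $R=O(\ln(NT/\epsilon))$ and as many sweeps give $\Delta W$ to within $\epsilon'=\epsilon/(4t)$.

The computed value satisfies $|\Delta W|\le bW_0+1$. Step 3 is therefore a valid rejection step, with at most $e^{2bW_0+2}$ expected attempts. Its output has a density within a factor $e^{\pm2\epsilon'}$ of the exact conditional density, so each update adds at most $2\epsilon'$ to the total-variation error. The final error is at most $\epsilon/2+2t\epsilon'=\epsilon$, and Lemma~\ref{lem.weight} transfers it to $S_T$.

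On a lattice, step 2 involves $O(R^{d_s+1})$ nodes, and its cost is dominated by determinants that take $O(R^{3d_s+3})$ operations. Multiplying by $t$ gives Eq.~(\ref{eq.cost}). For arbitrary $K$ it involves at most $|V|$ nodes, and the cost is polynomial. The final sweeps converge at the rate $\theta$.

\emph{Survival probability.} For $0\le\beta\le1$, the function $\beta W$ obeys the same bounds as $W$. The method thus also samples $d\pi_\beta\propto e^{\beta W}d\nu$. We use thermodynamic integration,
\[
\ln\int e^Wd\nu=\int_0^1d\beta\int W\,d\pi_\beta .
\]
The matrix $DP$ has at most $NT$ nonzero eigenvalues, each of modulus at most $\theta$. Hence $|W|\le NT\,(|\ln\theta_0|+|\ln(1-\theta)|)$.

Draw $\beta$ uniformly, sample $\pi_\beta$ to an accuracy that is a small multiple of $\epsilon/NT$, and evaluate $W$ to within $\epsilon/3$. By Chebyshev's inequality, the mean of $O((NT/\epsilon)^2)$ independent repetitions is within $\epsilon$ of the integral with probability at least $0.9$. Equation~(\ref{eq.P}) concludes the proof.
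\end{proof}

\section{Hard networks}\label{sec.hard}

Under (H) alone every state gives a survivor, so searching is easy. It is natural to ask whether conditions (a) and (b) are needed at all for sampling. For general networks some additional condition is needed, unless NP-hard problems can be solved efficiently.

\begin{theorem}\label{thm.hard}
There are constants $\theta,\theta_0,\gamma,k$ with the following property. Suppose a randomized polynomial-time algorithm samples the symbols under $\pi$, to total-variation distance $1/4$, for all networks that satisfy (H) with these constants and for $T=1$. Then ${\rm NP}\subseteq{\rm BPP}$.
\end{theorem}

\begin{proof}
Maximum cut is APX-complete for graphs of degree at most three~\cite{Alimonti}. A graph with $E$ edges has a cut of size at least $E/2$. Hence there is a $\delta\in(0,1)$ for which finding a cut within $\delta E$ of the maximum is NP-hard. We may assume there are no isolated vertices, so that there are at most $2E$ vertices.

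Put $\theta=\delta/72$, $\beta=54/\delta$, $B=0$, and $\Lambda=1$. Introduce one site for each vertex $v$ and one for each edge $e$. Let $K_{ev}=1/\theta$ if $v\in e$, and let all other entries vanish, so that we can take $k=3/\theta$. Use the branches
\[
\phi_{v,\pm}(z)=\pm\big(\tfrac12+\theta z\big),\qquad\phi_{e,\pm}(z)=\pm\Big(\tfrac12+\theta\int_0^ze^{-\beta y^2}dy\Big),
\]
and extend the maps smoothly with $|\tilde f|>1$ elsewhere. Then (H) holds with $\theta_0=\theta e^{-\beta}$ and $\gamma=2\beta$.

For $T=1$ the restriction of $DP$ to the inner nodes is nilpotent, so $W={\rm const}-\beta\sum_ez_e^2$. For $e=\{v,v'\}$,
\[
z_e=\frac{\theta u_{e,1}-u_{v,0}-u_{v',0}}{3+\theta},\qquad|u_{v,0}-s_v/2|\le\theta .
\]
Thus $z_e^2$ is within $2\theta$ of $0$ if $s_v\ne s_{v'}$, and within $2\theta$ of $1/9$ otherwise. Up to a constant, $W$ is within $2\beta\theta E$ of $\beta/9$ times the size of the cut defined by the signs $s_v$.

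A maximum cut has $\nu$-probability at least $4^{-E}$. The $\pi$-probability of missing the maximum by more than $\delta E$ is therefore at most
\[
4^Ee^{-\beta E(\delta/9-4\theta)}=(4e^{-3})^E<1/4 .
\]
The sampler would then find a cut within $\delta E$ of the maximum with probability at least $1/2$, and repetition amplifies this probability.
\end{proof}

\section{Summary and Conclusions}\label{sec.concl}

The exponential growth with dimension reported in Ref.~\cite{Sala} is not intrinsic to the search problem studied there. In the same chain and at the same parameters, the sweep method has the dimension-independent cost of Eq.~(\ref{eq.C}). It produces exponentially many distinct trajectories, each with $N$ unstable directions. For strongly expanding or weakly coupled lattices of horseshoes, the block method also solves the harder problem of sampling. Its cost exceeds the $NT$ operations needed to write down one trajectory only by logarithmic factors.

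These guarantees have limits. Both methods use the inverse branches of the local maps, whereas the anisotropic method needs only $F$ and its Jacobian. The safe patterns cover only part of the benchmark saddle and are not distributed according to its natural measure. Theorem~\ref{thm.sample} does not apply at the benchmark parameters. In case (a) its constants are explicit and single-node updates suffice. In case (b) the proof gives a very small $k_0$ and a very large $b$, so that case establishes a scaling law and is not a practical choice of parameters.

Theorem~\ref{thm.hard} rules out an efficient sampler for all networks, unless ${\rm NP}\subseteq{\rm BPP}$, but it does not concern rings. Whether the natural measure of the benchmark chain can be sampled in polynomial time remains open.

\begin{thebibliography}{99}
\bibitem{LaiTel} Y.-C. Lai and T. T\'el, \emph{Transient Chaos} (Springer, New York, 2011).
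\bibitem{Leitao2017} J. C. Leit\~ao, J. M. V. P. Lopes, and E. G. Altmann, Eur. Phys. J. B {\bf 90}, 181 (2017); arXiv:1701.06265.
\bibitem{Bardet} J.-B. Bardet and B. Fernandez, \emph{Extensive escape rate in lattices of weakly coupled expanding maps with holes}, arXiv:1006.5528.
\bibitem{Sweet} D. Sweet, H. E. Nusse, and J. A. Yorke, Phys. Rev. Lett. {\bf 86}, 2261 (2001).
\bibitem{Sala} M. Sala, J. C. Leit\~ao, and E. G. Altmann, Chaos {\bf 26}, 123124 (2016); arXiv:1610.05450.
\bibitem{Leitao2013} J. C. Leit\~ao, J. M. V. P. Lopes, and E. G. Altmann, Phys. Rev. Lett. {\bf 110}, 220601 (2013).
\bibitem{Aubry} S. Aubry and G. Abramovici, Physica D {\bf 43}, 199 (1990).
\bibitem{Biham} O. Biham and W. Wenzel, Phys. Rev. Lett. {\bf 63}, 819 (1989).
\bibitem{Sterling} D. Sterling and J. D. Meiss, Phys. Lett. A {\bf 241}, 46 (1998); arXiv:chao-dyn/9802014.
\bibitem{Politi} A. Politi and A. Torcini, Chaos {\bf 2}, 293 (1992).
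\bibitem{Fujioka} K. Fujioka, R. Kogawa, J. Li, and A. Shudo, \emph{Coupled H\'enon map, Part I: Topological horseshoes and uniform hyperbolicity}, arXiv:2303.05769.
\bibitem{Bunimovich} L. A. Bunimovich and Ya. G. Sinai, Nonlinearity {\bf 1}, 491 (1988).
\bibitem{Pesin} Ya. B. Pesin and Ya. G. Sinai, Adv. Sov. Math. {\bf 3}, 165 (1991).
\bibitem{Kawasaki} M. Kawasaki and S. Sasa, Phys. Rev. E {\bf 72}, 037202 (2005); arXiv:nlin/0408013.
\bibitem{Devaney} R. Devaney and Z. Nitecki, Commun. Math. Phys. {\bf 67}, 137 (1979).
\bibitem{MacKay} R. S. MacKay and J. D. Meiss, Phys. Lett. A {\bf 98}, 92 (1983).
\bibitem{Dobrushin} R. L. Dobrushin, Theory Probab. Appl. {\bf 13}, 197 (1968).
\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, in \emph{Statistical Physics and Dynamical Systems} (Birkh\"auser, Boston, 1985), p. 347.
\bibitem{Aizenman} M. Aizenman and R. Holley, in \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems} (Springer, New York, 1987), p. 1.
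\bibitem{BFG} X. Bressaud, R. Fern\'andez, and A. Galves, Electron. J. Probab. {\bf 4}, paper 3 (1999); arXiv:math/9806132.
\bibitem{CCKR} J.-R. Chazottes, P. Collet, C. K\"ulske, and F. Redig, Probab. Theory Relat. Fields {\bf 137}, 201 (2007).
\bibitem{Alimonti} P. Alimonti and V. Kann, Theor. Comput. Sci. {\bf 237}, 123 (2000).
\end{thebibliography}

\end{document}
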